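\documentclass{amsart}
\usepackage{mathtools, amssymb, mathrsfs, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\cG{\mathscr{G}} \newcommand\cK{\mathscr{K}} \newcommand\cP{\mathscr{P}}
\newcommand\FF{\mathbb{F}} \newcommand\GG{\mathbb{G}} \newcommand\QQ{\mathbb{Q}} \newcommand\ZZ{\mathbb{Z}}
\newcommand\bG{\mathbf{G}} \newcommand\bT{\mathbf{T}}
\newcommand\He{\mathsf{H}}
\renewcommand\H{\operatorname{H}}
\newcommand\aut{\operatorname{Aut}} \newcommand\out{\operatorname{Out}}
\newcommand\gal{\operatorname{Gal}} \newcommand\diag{\operatorname{diag}}
\newcommand\GL{\mathrm{GL}} \newcommand\SL{\mathrm{SL}}
\newcommand\PGL{\mathrm{PGL}} \newcommand\PSL{\mathrm{PSL}}

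\begin{document}

\title[Neutral representations in arbitrary dimension]{Neutral representations in arbitrary dimension and fields of moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A representation is \emph{neutral} if every gerbe carrying a twisted form of it has a rational point. Neutral representations force varieties to descend to their fields of moduli. Bresciani and Yang classified the faithful ones, for finite groups, in dimension $\le 3$.

We prove three results in characteristic $0$, with no bound on the dimension. First, a finite classification exists in every dimension $n$: the non-neutral finite subgroups of $\GL_n$ are exactly the inverse images of finitely many groups under equivariant isogenies. There is a similar description for reductive subgroups. Second, over a field containing all roots of unity, we list the non-neutral irreducible finite groups in every prime dimension. Third, over such a field, a finite subgroup of $\GL_n$ is neutral unless it has a composition factor of prime order $\le n$.
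\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k_0$ be a field of characteristic $0$, and $K$ an algebraic closure.

Consider a variety $X$ over $K$ with an additional structure $\xi$, such that $\aut(X,\xi)$ is finite. All fields of definition of $(X,\xi)$ contain the field of moduli $k_{(X,\xi)}$. A problem going back to Weil, Matsusaka and Shimura asks when $k_{(X,\xi)}$ is itself a field of definition. The models of $(X,\xi)$ form a gerbe over $k_{(X,\xi)}$, and the answer is positive exactly when this gerbe is \emph{neutral}, i.e.\ has a rational point \cite{DE, BV}.

\subsection{Twisted forms of representations}

Cohomology groups of $X$ and tangent spaces at marked points give vector bundles on this gerbe, which are twisted forms of representations of $\aut(X,\xi)$. Bresciani, Vistoli and Yang \cite{BVY} call a representation \emph{neutral} if all the gerbes carrying a twisted form of it are neutral. One neutral representation of this kind is thus enough for $(X,\xi)$ to descend. Moreover, if $G\subset\GL_n(K)$ is finite without pseudo-reflections, then $G$ is neutral if and only if the singularity $\mathbb{A}^n/G$ is of type R, meaning that on each of its twisted forms the singular point lifts to a rational point of a resolution \cite[Theorem 3.2]{BVY}.

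Bresciani and Yang \cite{BY} determined the non-neutral finite subgroups of $\GL_n$ for $n\le 3$. They found one family for $n=2$ and at most four for $n=3$. They also observed that, in this range, non-neutral groups are rare and tend to have an uncomplicated structure. In higher dimension, \cite{BV, BVY, BY} give sufficient conditions for neutrality, mostly for abelian groups.

\subsection{Neutral representations in arbitrary dimension}

Our first result says that the classification has the same shape in all dimensions. Reductive groups are not assumed to be connected, so they include finite groups.

\begin{definition}\label{def:pattern}
A \emph{pattern} of dimension $n$ is a quadruple $(L,W,L',F)$, where
\begin{itemize}
\item $L=\GL_{n_1}\times\dots\times\GL_{n_s}\subseteq\GL_n$ is a group of block diagonal matrices,
\item $W\subset\GL_n$ is a group of block permutation matrices normalizing $L$,
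\item $L'$ is a connected reductive group over $k_0$ with an action of $W$,
\item $F$ is a reductive subgroup of $(L'\rtimes W)_K$.
\end{itemize}
A surjective, $W$-equivariant homomorphism $\phi:L\to L'$ with central kernel extends to $\phi:L\rtimes W\to L'\rtimes W$. The groups $\phi^{-1}(F)\subseteq\GL_{n,K}$, for all such $\phi$, are the \emph{members} of the pattern.
\end{definition}

\begin{theorem}\label{thm:main1}
For every $n$ there is a finite list of patterns such that, for a reductive subgroup $G\subseteq\GL_{n,K}$, the following are equivalent.
\begin{enumerate}
\item $G$ is not neutral.
\item $G$ is conjugate to a member of a pattern in the list.
\end{enumerate}
The same holds, with a sublist, if one only considers twisted forms over the fields in any given class $\cK$ of extensions of $k_0$.
\end{theorem}

The finite non-neutral groups come from the patterns with $F$ finite and $\dim L'=\dim L$, for which $\phi$ is an isogeny. In particular, in each dimension the quotient singularities which are not of type R lie in finitely many families. For $k_0=\QQ$ one may take for $\cK$ the class of number fields, or a single field such as $\mathbb{R}$ or $\QQ_p$.

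\begin{example}
The non-neutral finite subgroups of $\GL_2$ \cite[Theorem 1.4]{BY} are, up to conjugation, the kernels of the isogenies
\[\GG_m^2\to\GG_m^2,\qquad (x,y)\mapsto\left((xy)^a,(x/y)^b\right).\]
They are the members of one pattern, with $W=C_2$ and $F=1$.

The four families in $\GL_3$ \cite[Theorem 1.5]{BY} correspond to four patterns. Two have $L=\GG_m^3$, $F=1$ and $W=C_3$ or $C_2$. The other two have $L=\GL_3$, $W=1$, $L'=\PGL_3\times\GG_m$, and $F\subset\PGL_3$ of order $18$ or $36$.
\end{example}

The proof starts from Jordan's theorem, which Bresciani \cite{Br} used to bound the degrees of fields of definition. The new point is that the descent problem depends only on the source and the target of $\phi$, and not on its kernel. Two features of the case $n\le 3$ then follow in general.

\begin{corollary}\label{cor:density}
For fixed $n$, the proportion of non-neutral classes among the conjugacy classes of subgroups of $\GL_n(K)$ of order $\le x$ is $O(\log x/x)$.
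\end{corollary}

\begin{corollary}\label{cor:base}
For every $n$ there is a finite extension $k_1/k_0$ such that a reductive subgroup of $\GL_{n,K}$ is neutral for the base field $k_1$ if and only if it is neutral for the base field $K$.
\end{corollary}

Theorem~\ref{thm:main1} is not effective. The proof gives finitely many candidate patterns and a criterion for each of them to be in the list, but no algorithm for checking the criterion. We show in Proposition~\ref{prop:albert} that knowing the list in dimension $p^2+3$ would settle Albert's cyclicity problem in prime degree $p$ over fields containing $\zeta_p$. This problem is open for $p\ge 7$.

\subsection{Irreducible representations in prime dimension}

For irreducible groups of prime dimension we can give the list explicitly. Let $p$ be an odd prime. The Heisenberg group $\He\subset\SL_p(K)$ is generated by $\diag(1,\zeta_p,\dots,\zeta_p^{p-1})$ and the cyclic permutation of the coordinates. The normalizer of its image in $\PGL_p(K)$ is $C_p^2\rtimes\SL_2(\FF_p)$. Write $\SL_p^{(c)}$ for the kernel of $\det^c:\GL_p\to\GG_m$.

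\begin{theorem}\label{thm:main2}
Assume that $k_0$ contains all roots of unity. Let $p$ be an odd prime, and $G\subset\GL_p(K)$ a finite irreducible subgroup. The following are equivalent.
\begin{enumerate}
\item $G$ is not neutral.
\item For some $c\ge1$, $G$ is conjugate to the inverse image in $\SL_p^{(c)}$ of $C_p^2\rtimes C_m$, where $C_m\subset\SL_2(\FF_p)$ is cyclic of even order $m$ and $p\equiv\pm1\pmod{2m}$.
\end{enumerate}
\end{theorem}

For $p=3$ the only possibility is $m=2$, and the statement follows from \cite{BY}.

\subsection{Non-abelian composition factors}

The last result makes precise the expectation that complicated groups are neutral. Its proof uses the classification of finite simple groups.

\begin{theorem}\label{thm:main3}
Assume that $k_0$ contains all roots of unity.
\begin{enumerate}
\item A finite gerbe over an extension of $k_0$ is neutral if its geometric automorphism group has no abelian composition factor.
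\item A finite subgroup of $\GL_n(K)$ is neutral if it has no composition factor of prime order $\le n$.
\end{enumerate}
\end{theorem}

For instance, over any $k_0$, a variety whose automorphism group is a non-abelian finite simple group is defined over a cyclotomic extension of its field of moduli. In (1), the field $k_0$ cannot be replaced by any number field (Proposition~\ref{prop:sharp}).

Without assumptions on $k_0$, neutrality was known if $|G|$ is prime to $n!$ \cite{BV, BVY}, or if $G$ has trivial center and $\aut(G)\to\out(G)$ splits \cite{DE, BV}. The latter condition fails for infinitely many simple groups, which were determined in \cite{LMM}. We replace it by a weaker splitting property, valid for all simple groups (Proposition~\ref{prop:split}). The closest earlier result of this kind is the existence of abelian supplements in almost simple groups, due to Costantini, Lucchini and Nemmi \cite{CLN}.

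\subsection{Structure of the paper}

Section~\ref{sect:previous} describes twisted forms as groups of semi-linear transformations and collects the results that we quote. Section~\ref{sect:patterns} proves Theorem~\ref{thm:main1} and its corollaries. Theorem~\ref{thm:main2} is proved in section~\ref{sect:prime}, and Theorem~\ref{thm:main3} in section~\ref{sect:simple}.

\subsection{Notations and conventions}

The letter $k$ denotes an extension of $k_0$, and $\gal_k=\gal(\bar k/k)$. Cocycles, homomorphisms and sections defined on $\gal_k$ are continuous. We write $\zeta_m$ for a primitive $m$-th root of unity, $C_m$ for a cyclic group of order $m$, and $\bar G$ for the image in $\PGL_n$ of $G\subseteq\GL_n$.

\section{Previous results}\label{sect:previous}

\subsection{Twisted forms}

We use Springer's description of gerbes as extensions of the Galois group \cite{Sp}. Let $\Gamma$ be an affine algebraic group over $k_0$, and $G\subseteq\Gamma_K$ a closed subgroup.

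\begin{definition}\label{def:form}
A \emph{twisted form} of $G$ in $\Gamma$ over $k$ is a subgroup $E\subseteq\Gamma(\bar k)\rtimes\gal_k$ such that
\begin{itemize}
\item $E\to\gal_k$ is surjective,
\item its kernel is $G(\bar k)$, for some $k_0$-embedding $K\subseteq\bar k$,
\item $E$ contains an open subgroup of $1\rtimes\gal_k$.
\end{itemize}
It is \emph{neutral} if it contains the graph of a cocycle $\gal_k\to\Gamma(\bar k)$. The subgroup $G$ is \emph{neutral} if all its twisted forms are.
\end{definition}

This agrees with \cite[\S3]{BY}. Indeed, a gerbe $\cG$ over $k$ with a faithful morphism to $B\Gamma$ has the form $[Y/\Gamma]$ for a homogeneous space $Y$. If $y\in Y(\bar k)$ has stabilizer $G$, its stabilizer $E$ in $\Gamma(\bar k)\rtimes\gal_k$ is a twisted form. Conversely, $E$ defines a descent datum on the quasi-projective variety $\Gamma_{\bar k}/G$. A $k$-point of $\cG$ is a $\Gamma$-torsor with an equivariant map to $Y$, and stabilizers of points of torsors are the graphs of cocycles. So $\cG$ is neutral if and only if $E$ is.

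If $G$ is finite, then $E$ is profinite, and it is neutral if and only if $E\to\gal_k$ has a section. In this case, a homomorphism $\Gamma\to\Gamma'$ which is injective on $G$ maps $E$ isomorphically onto a twisted form of the image of $G$.

\begin{lemma}[{cf.\ \cite[\S4]{BY}}]\label{lem:coh}
Assume that $G$ is defined over $k_0$, with normalizer $N\subseteq\Gamma$. All twisted forms of $G$ over $k$ are neutral if and only if $\H^1(k,N)\to\H^1(k,N/G)$ is surjective. In particular, every closed subgroup of a split torus is neutral in that torus.
\end{lemma}

\begin{proof}
The twisted forms are the inverse images in $N(\bar k)\rtimes\gal_k$ of the graphs of cocycles with values in $N/G$. Such a form is neutral exactly when the cocycle lifts to $N$. The last claim follows from Hilbert's theorem 90.
\end{proof}

We will also use the following consequence of Kummer theory.

\begin{lemma}\label{lem:kummer}
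If $k$ contains all roots of unity, every homomorphism $\gal_k\to\ZZ/e$ lifts to $\hat\ZZ$.
\end{lemma}

\subsection{Linear groups}

The following facts are classical; see \cite{CR} for the first two and \cite{Ri, We} for the third.

\begin{theorem}\label{thm:classical}\leavevmode
\begin{enumerate}
\item (Jordan) There is $J=J(n)$ such that every finite subgroup of $\GL_n(K)$ has a normal abelian subgroup of index $\le J$.
\item (Jordan--Zassenhaus) A finite group has finitely many integral representations of given rank, up to isomorphism.
\item An affine algebraic group over $K$ has finitely many conjugacy classes of connected semisimple subgroups, and finitely many conjugacy classes of finite subgroups of given order.
\end{enumerate}
\end{theorem}

The next theorem completes work of Brauer, Feit and Lindsey. Here $O_p(N)$ is the largest normal $p$-subgroup of $N$.

\begin{theorem}[{Sibley \cite[Theorem 2]{Si}}]\label{thm:sibley}
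If $p\ge5$ is prime and $N\subset\SL_p(K)$ is finite and irreducible, then $p^2$ does not divide $|N/O_p(N)|$.
\end{theorem}

\section{Patterns}\label{sect:patterns}

\subsection{The descent problem of a pattern}

Fix a pattern $(L,W,L',F)$. A twisted form of $F$ in $L'\rtimes W$ is \emph{$W$-neutral} if it contains the graph of a cocycle which is cohomologous, in $L'\rtimes W$, to a homomorphism $\gal_k\to W$. The pattern is \emph{obstructed over $k$} if $F$ has a twisted form over $k$ which is not $W$-neutral. These definitions do not involve $\phi$.

\begin{proposition}\label{prop:transfer}
Let $G=\phi^{-1}(F)$ be any member of the pattern. Then $G$ has a non-neutral twisted form in $L\rtimes W$ over $k$ if and only if the pattern is obstructed over $k$.
\end{proposition}

\begin{proof}
The map $\phi$ is Galois equivariant and surjective on $\bar k$-points, and its kernel lies in $G$. Hence $E\mapsto\phi(E)$ is a bijection from the twisted forms of $G$ in $L\rtimes W$ to those of $F$ in $L'\rtimes W$. We claim that $E$ is neutral if and only if $\phi(E)$ is $W$-neutral.

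Suppose that $E$ contains the graph of a cocycle $c$, and let $w:\gal_k\to W$ be the projection of $c$. The twist ${}_wL$ is a product of Weil restrictions of general linear groups, so $\H^1(k,{}_wL)=1$. By \cite[I, \S5.5]{Se}, $c$ is cohomologous to $w$. Therefore so is $\phi\circ c$.

Conversely, suppose that $\phi(E)$ contains the graph of $\sigma\mapsto h'^{-1}w_\sigma\sigma(h')$, where $w:\gal_k\to W$ is a homomorphism. Lift $h'$ to $h\in L(\bar k)\rtimes W$. Then $\sigma\mapsto h^{-1}w_\sigma\sigma(h)$ is a cocycle, and its graph lies in $\phi^{-1}(\phi(E))=E$.
\end{proof}

\subsection{Finiteness}

We now show that finitely many patterns account for all reductive groups and all of their twisted forms.

\begin{lemma}\label{lem:jordan}
There is a constant $b(n)$ such that every reductive $G\subseteq\GL_{n,K}$ has a closed, normal, diagonalizable subgroup $A$ with the following properties.
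\begin{enumerate}
\item $(G/A)^0$ is semisimple, and $G/A$ has at most $b(n)$ components.
\item Every twisted form of $G$ in $\GL_n$ normalizes $A(\bar k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the centralizer of $G^0$ in $G$. Then $C^0$ is the connected center of $G^0$, so it is a central torus of $C$. By \cite[Lemme 5.11]{BS}, $C=C^0C'$ with $C'$ finite. Applying Jordan's theorem to $C'$, we get a diagonalizable normal subgroup $B\subseteq C$ of index $\le J$.

Put $e=J!$, and let $A$ be the subgroup generated by the $e$-th powers of the elements of $C$. We have $C^0\subseteq B^e\subseteq A\subseteq B$. Hence $A$ is closed and diagonalizable, $[C:A]\le Je^n$, and $(G/A)^0$ is semisimple. The construction commutes with extensions of algebraically closed fields, and $A$ is preserved by all semi-linear automorphisms of $G$. This gives normality and (2).

It remains to bound $[G:G^0C]$. Let $S$ be a maximal torus of $G^0$. Its normalizer meets every component of $G$, and permutes the weights of $S$ on $K^n$. An element fixing all these weights centralizes $S$, so it acts on $G^0$ as conjugation by an element of $S$, and lies in $G^0C$. Thus $[G:G^0C]\le n!$, and we can take $b(n)=n!Je^n$.
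\end{proof}

\begin{lemma}\label{lem:targets}
Fix $L$ and $W$ as in Definition~\ref{def:pattern}. As $A$ varies among the closed, central, $W$-stable subgroups of $L$, the groups $L/A$ with their $W$-action fall into finitely many isomorphism classes over $k_0$.
\end{lemma}

\begin{proof}
The group $L/A$ is split reductive, and $W$ preserves the pinning induced by the standard pinning of $L$. An isomorphism of based root data lifts uniquely to an isomorphism of pinned groups. So it is enough to show that the based root data of the groups $L/A$, with their $W$-action, fall into finitely many classes.

Let $R\subset\ZZ^n$ be the root lattice of $L$, and $X_0\subseteq\ZZ^n$ the lattice of vectors which are constant on each block. Then $n!\,\ZZ^n\subseteq R\oplus X_0$. The character lattice $X'\subseteq\ZZ^n$ of $\GG_m^n/A$ contains $R$. Setting $M=X'\cap X_0$, we get
\[R\oplus M\subseteq X'\subseteq\tfrac{1}{n!}(R\oplus M).\]
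By the Jordan--Zassenhaus theorem there are finitely many possibilities for the abstract $W$-lattice $M$. For each of them there are finitely many intermediate lattices $X'$. These data determine the based root datum: the roots lie in $R$, while the coroots vanish on $M$ and agree on $R$ with those of $L$.
\end{proof}

\begin{proposition}\label{prop:finite}
There is a finite set $\cP_n$ of patterns with the following property. Every reductive subgroup of $\GL_{n,K}$ is conjugate to a member $G$ of some $(L,W,L',F)\in\cP_n$, such that all twisted forms of $G$ in $\GL_n$ are twisted forms in $L\rtimes W$.
\end{proposition}

In the terminology of \cite[\S4]{BY}, the last condition makes $L\rtimes W$ a gate for $G$.

\begin{proof}
Let $G$ be reductive, and $A$ as in Lemma~\ref{lem:jordan}. After conjugation, the weight spaces of $A$ are consecutive coordinate blocks. The centralizer of $A$ is then a block diagonal group $L$. Its normalizer is $L\rtimes W$, where $W$ consists of the block permutations preserving $A$. There are finitely many possible pairs $(L,W)$.

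As a closed subgroup of a split torus, $A$ is defined over $k_0$. If $(g,\sigma)$ lies in a twisted form of $G$, both $(g,\sigma)$ and $(1,\sigma)$ normalize $A(\bar k)$. Hence $g\in L(\bar k)\rtimes W$.

By Lemma~\ref{lem:targets}, we can identify $L/A$ with one of finitely many groups $L'$ with $W$-action. Fix one such identification for each $A$. Let $\phi:L\to L'$ be the projection and $F=\phi(G)\simeq G/A$, so that $G=\phi^{-1}(F)$. By Theorem~\ref{thm:classical}(3), the semisimple group $F^0$ lies in one of finitely many conjugacy classes of $(L'\rtimes W)_K$. Given $F^0$, with normalizer $N$, the group $F/F^0$ has order $\le b(n)$, so it lies in one of finitely many conjugacy classes of $N/F^0$. After conjugating $G$ in $L\rtimes W$, we may therefore take $F$ from a finite set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The list consists of the patterns in $\cP_n$ which are obstructed over some field in $\cK$. Suppose that $G$ has a non-neutral twisted form over $k\in\cK$. The pattern given by Proposition~\ref{prop:finite} is then obstructed over $k$, by Proposition~\ref{prop:transfer}.

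Conversely, let $G$ be any member of a pattern obstructed over $k$. By Proposition~\ref{prop:transfer}, it has a non-neutral twisted form in $L\rtimes W$ over $k$. This is also a non-neutral twisted form in $\GL_n$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Recall that the number of sublattices of $\ZZ^a$ of index $\le x$ is of order $x^a$, for $a\ge1$. Diagonal groups of order $\le x$ correspond to sublattices of $\ZZ^n$ of index $\le x$, and a conjugacy class contains at most $n!$ diagonal groups. So the total number of classes is $\gg x^n$.

In the proof of Proposition~\ref{prop:finite}, each $A$ arises from at most $|\cP_n|$ conjugacy classes of groups $G$. If no non-trivial permutation matrix normalizes $A$, then $L\rtimes W$ is the diagonal torus, and $G$ is neutral by Lemma~\ref{lem:coh}. It therefore suffices to show that a permutation $\pi$ of prime order $\ell$ preserves $O(x^{n-1}\log x)$ lattices $M\subseteq\ZZ^n$ of index $\le x$.

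Let $\Lambda_+$ and $\Lambda_-$ be the kernels on $\ZZ^n$ of $\pi-1$ and of $1+\pi+\dots+\pi^{\ell-1}$. Their ranks are between $1$ and $n-1$. Put $M_\pm=M\cap\Lambda_\pm$. Then $\ell M\subseteq M_+\oplus M_-\subseteq M$. So each pair $(M_+,M_-)$ comes from boundedly many $M$, and
\[[\Lambda_+:M_+]\,[\Lambda_-:M_-]\le\ell^nx.\]
For each dyadic range of the first index there are $O(x^{n-1})$ such pairs, and there are $O(\log x)$ ranges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:base}]
After a finite extension of $k_0$, all the groups $F$ occurring in $\cP_n$ are defined over $k_0$. Consider a pattern in $\cP_n$ which has a member $G$ and is not obstructed over any extension of $K$. It is enough to find a finite extension of $k_0$ over whose extensions it is not obstructed.

Let $N$ be the normalizer of $G$ in $L\rtimes W$, and embed $Q=N/G$ in some $\GL_r$. Every $Q$-torsor over a field is a fiber of $\GL_r\to\GL_r/Q$. By Proposition~\ref{prop:transfer} and Lemma~\ref{lem:coh}, this torsor lifts to $N$ at every scheme-theoretic point of $(\GL_r/Q)_K$. By noetherian induction, it lifts over each stratum of a finite stratification. The strata and the liftings are defined over a finite extension $k_1/k_0$. Hence $\H^1(k,N)\to\H^1(k,Q)$ is surjective for all $k\supseteq k_1$, and the same two results conclude the proof.
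\end{proof}

\subsection{Cyclic algebras}

Let $p$ be an odd prime and $U=K^p$ the standard representation of $\He$. Let $\chi_1,\chi_2$ be a basis of the character group of $\He/\mu_p$.

\begin{proposition}\label{prop:albert}
Assume $\zeta_p\in k_0$. The representation $U^{\oplus p}\oplus\chi_1\oplus\chi_2^{\oplus2}$ of $\He$ is neutral if and only if every central simple algebra of degree $p$ over an extension of $k_0$ is cyclic.
\end{proposition}

\begin{proof}
The normalizer $N$ fixes $\chi_1$ and $\chi_2$, since their multiplicities differ. Automorphisms of $\He$ which are trivial on $\He/\mu_p$ are inner. So $N$ is the product of $\He$ and its centralizer $\GL_p\times\GL_1\times\GL_2$, which meet in $\mu_p$. Thus
\[N/\He=(\GL_p/\mu_p)\times\GL_1\times\GL_2,\qquad N/\mu_p=C_p^2\times N/\He.\]
An $N/\He$-torsor amounts to a central simple algebra $A$ of degree $p$, and a $C_p^2$-torsor to a pair $a,b\in k^*/k^{*p}$. With a suitable choice of basis of $C_p^2$, the obstruction to lifting their product to $N$ is $[A]-(a,b)_p$. Now apply Lemma~\ref{lem:coh}.
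\end{proof}

This representation is therefore neutral for $p=3$, by Wedderburn's theorem, and for $p=5$, by a recent theorem of Belmans and Van den Bergh \cite{BVdB}.

\section{The classification of neutral irreducible subgroups of $\GL_p$}\label{sect:prime}

In this section $k_0$ contains all roots of unity. We prove Theorem~\ref{thm:main2}, and by \cite[Theorem 1.5]{BY} we may assume $p\ge5$.

Let $G\subset\GL_p(K)$ be finite and irreducible, with normalizer $N$. By Schur's lemma $\bar N$ is finite, and $N=K^*N_1$ with $N_1=N\cap\SL_p$ finite. Representations of finite groups are defined over cyclotomic fields, so we may assume $N_1\subset\GL_p(k_0)$. Then $G\subset\GL_p(k_0)$ too, and every twisted form of $G$ is a twisted form in $N$.

\subsection{Reduction to the normalizer of the Heisenberg group}

\begin{lemma}\label{lem:zgroup}
If the Sylow subgroups of $\bar N/\bar G$ are cyclic, then $G$ is neutral.
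\end{lemma}

\begin{proof}
A twisted form $E$ defines a homomorphism $\rho:\gal_k\to Q=\bar N/\bar G$. We first lift $\rho$ to $N_1$.

By the structure theorem for groups with cyclic Sylow subgroups, $Q=C_a\rtimes C_b$ with $a,b$ coprime. For a prime $\ell\mid a$, the action of $C_b$ on the $\ell$-part $\ZZ/\ell^j$ of $C_a$ lifts to a character $\chi:C_b\to\ZZ_\ell^*$. This defines a surjection
\[\tilde Q=\prod_{\ell\mid a}\ZZ_\ell\rtimes\prod_{\ell\mid b}\ZZ_\ell\longrightarrow Q.\]
The Sylow subgroups of $\tilde Q$ are free, so $\tilde Q$ is projective \cite[I, \S5.9]{Se}, and this surjection lifts to $N_1$.

It remains to lift $\rho$ to $\tilde Q$. Its component in $C_b$ lifts by Lemma~\ref{lem:kummer}. For the other component, we need $\H^1(k,\ZZ_\ell(\chi))\to\H^1(k,\ZZ/\ell^j(\chi))$ to be surjective. By Lemma~\ref{lem:kummer} this holds over the extension cut out by $\chi$. That extension has degree prime to $\ell$, so surjectivity over $k$ follows by corestriction.

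Let $c:\gal_k\to N_1$ be the resulting lift of $\rho$. Then
\[\{(t,\sigma)\in\bar k^*\rtimes\gal_k\mid(tc_\sigma,\sigma)\in E\}\]
is a twisted form of $G\cap K^*$ in $\GG_m$. It is neutral by Lemma~\ref{lem:coh}, hence so is $E$.
\end{proof}

\begin{lemma}\label{lem:cases}
If $N$ is imprimitive, or if $O_p(\bar N)=1$, then $G$ is neutral.
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:zgroup}.

If $N$ is imprimitive, it is monomial, because $p$ is prime. Let $W_0\subseteq W\subseteq S_p$ be the images of $G$ and $N$. As $W_0$ is transitive, some $g\in\bar G$ maps to a $p$-cycle. By the Frattini argument, $W/W_0$ is cyclic of order dividing $p-1$. Let $B$ be the kernel of $\bar N\to W$. The endomorphism $b\mapsto[b,g]$ of $B$ has image in $\bar G$. Its kernel has order dividing $p$, since a $p$-cycle has exactly $p$ fixed points on $\GG_m^p/\GG_m$. So $[B:B\cap\bar G]$ divides $p$, and the Sylow subgroups of $\bar N/\bar G$ are cyclic.

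If $O_p(\bar N)=1$, then $p^2\nmid|\bar N|$ by Theorem~\ref{thm:sibley}. The class of the extension $N$ in $\H^2(\bar N,K^*)$ comes from $\mu_p$ and vanishes on a $p$-Sylow subgroup, which is cyclic. So it is trivial, and $N=K^*\times N_0$ with $N_0\simeq\bar N$. Since $G$ is irreducible, $p$ divides $|\bar G|$. Thus $\bar G$ contains a $p$-Sylow subgroup $P=\langle x\rangle$ of $N_0$.

The character of $N_0$ on $K^p$ has $p$-defect zero, so it vanishes on elements of order divisible by $p$. In particular $x$ has $p$ distinct eigenvalues. Let $y\in N_0$ commute with $x$ and have order prime to $p$. Then $y$ is diagonal in an eigenbasis of $x$, and $x^jy$ has trace $0$ for $0<j<p$. So $y$ is scalar, i.e.\ $y=1$. It follows that $P$ is its own centralizer, and $N_{N_0}(P)/P$ is cyclic. By the Frattini argument, $\bar N/\bar G$ is cyclic.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main2}}

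Recall that the normalizer of $\He$ in $\GL_p(K)$ is $K^*\He\rtimes\SL_2(\FF_p)$, where $\SL_2(\FF_p)\subset\SL_p(k_0)$ acts by the Weil representation \cite{Ge}.

\subsubsection{$(2)\Rightarrow(1)$}

Write $G=\mu_{pc}\He\rtimes C_m$. Since $2m$ divides $p\pm1$, we have $C_m=\langle a^2\rangle$ for a binary dihedral subgroup
\[R_0=\langle a,b\mid a^{2m}=1,\ b^2=a^m,\ bab^{-1}=a^{-1}\rangle\subset\SL_2(\FF_p).\]
As $m$ is even, $R_0/C_m\simeq C_2^2$. Take $k=K((s))((t))$ and a surjection $\gal_k=\hat\ZZ^2\to C_2^2$. The fiber product $(\mu_{pc}\He\rtimes R_0)\times_{C_2^2}\gal_k$ is a twisted form of $G$. A section would give commuting elements $a^i$ and $ba^j$ of $R_0$ with $i$ odd. This forces $m\mid i$, which is impossible.

\subsubsection{$(1)\Rightarrow(2)$: the structure of $G$}

Assume that $G$ is not neutral. By Lemma~\ref{lem:cases}, $N$ is primitive and $\bar N$ has a minimal normal subgroup $M$ which is an elementary abelian $p$-group. By primitivity, finite abelian normal subgroups of $N$ are scalar. So the inverse image of $M$ in $N_1$ is a non-abelian $p$-group. It is then irreducible with abelian central quotient, hence has order $p^3$. It has exponent $p$, since otherwise it would have a characteristic abelian subgroup of order $p^2$. After conjugation, it is equal to $\He$.

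Thus $N=K^*\He\rtimes R$, where $R\subseteq\SL_2(\FF_p)$ is irreducible on $M=\FF_p^2$. Since $M$ is its own centralizer in $\bar N$, it meets $\bar G$ non-trivially, so $M\subseteq\bar G$. Consequently $G\supseteq[\He,N]=\He$. Write $G\cap K^*=\mu_{pc}$, and let
\[\psi:N\to\GG_m\times R\]
be given by $\det^c$ and the projection. Its kernel is $\mu_{pc}\He=G\cap K^*\He$. Hence $\psi(G)$ is the graph of a character $\lambda:H\to\GG_m$ of a normal subgroup $H\subseteq R$, and $R$ is the stabilizer of $(H,\lambda)$ in $\SL_2(\FF_p)$. We have to prove that $\lambda=1$ and that $H=C_m$ is as in the statement.

By Hilbert's theorem 90, every cocycle with values in $\GG_m\times R$ lifts to $N$. So $\psi(G)$ is not neutral in $\GG_m\times R$. Moreover, by Lemma~\ref{lem:zgroup}, $R/H$ has a non-cyclic Sylow subgroup.

\subsubsection{The case $|H|\le2$}

If $\lambda$ were injective, $\psi(G)$ would embed in $\GG_m$ and be neutral by Lemma~\ref{lem:coh}. Hence $H=C_2$ and $\lambda=1$. The congruence $p\equiv\pm1\pmod4$ is automatic.

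\subsubsection{The case $|H|>2$}

Here $H$ is a proper normal subgroup of $R$ which is not central in $\SL_2(\FF_p)$, so $R\ne\SL_2(\FF_p)$. An irreducible subgroup of $\SL_2(\FF_p)$ of order divisible by $p$ contains two $p$-Sylow subgroups, and these generate $\SL_2(\FF_p)$. So $|R|$ is prime to $p$, and its $2$-dimensional representation lifts to an embedding $R\subset\SL_2(k_0)$.

For a non-cyclic finite subgroup of $\SL_2(K)$, the quotient of the normalizer by the subgroup is $1$, $C_2$ or $S_3$. These have cyclic Sylow subgroups, so $H$ is cyclic, say of order $m\ge3$. Its centralizer $C$ in $\SL_2(\FF_p)$ is cyclic of order $p\pm1$, has index $2$ in the normalizer, and lies in $R$. As $R/H$ is not cyclic, $R$ is the whole normalizer, and $R/H$ contains the cyclic group $C/H$ with index $2$. So $[C:H]$ is even, that is $p\equiv\pm1\pmod{2m}$. Since $R$ inverts $H$, we also get $\lambda^2=1$.

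If $m$ were odd, $H\subset\GL_2$ would be neutral by \cite[Theorem 1.4]{BY}, and then so would $\psi(G)$. Hence $m$ is even.

Finally, suppose $\lambda\ne1$. The image of $\psi(G)$ in $\GL_1\times\GL_2\subset\GL_3$ is conjugate to $\langle\diag(-1,\zeta_m,\zeta_m^{-1})\rangle$. This group has $1$-dimensional eigenspaces, and the only non-trivial permutation normalizing it swaps the last two. The lattice of characters of $\GG_m^3$ which are trivial on it has index $m$, and has the basis
\[(1,m/2,0),\qquad(1,0,m/2),\qquad(0,1,1).\]
The swap permutes this basis. By \cite[Theorem 1.6]{BY}, a diagonal group with $1$-dimensional eigenspaces is neutral when this lattice is a permutation module. This contradiction proves $\lambda=1$. \qed

\section{Non-abelian composition factors}\label{sect:simple}

\subsection{Automorphisms of simple groups}

\begin{proposition}\label{prop:split}
Let $S$ be a non-abelian finite simple group. There is a homomorphism $\nu:\out(S)\to\ZZ/e$, for some $e\ge1$, such that the projection
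\[\out(S)\times_{\ZZ/e}\ZZ\to\out(S)\]
lifts to a homomorphism to $\aut(S)$.
\end{proposition}

This is clear if $\out(S)$ is cyclic, or if $\aut(S)\to\out(S)$ splits. By the classification and \cite[\S2.5]{GLS}, we may then assume that $S$ is of Lie type and has outer diagonal automorphisms. This includes $A_6=\PSL_2(9)$.

\subsubsection{Setup}

Let $\bG$ be the corresponding pinned adjoint group over $\bar\FF_r$, with $r$ prime, and $\bG_{\rm sc}$ its simply connected cover. Write $\bT$ for the maximal torus, $Y$ for its cocharacter lattice, $Q^\vee$ for the coroot lattice, and $\Omega=Y/Q^\vee$. Let $\varphi$ be the $r$-power Frobenius and $\Delta$ the group of diagram automorphisms. The group $S$ is attached to $\tau\varphi^f$, for some $f\ge1$ and some $\tau\in\Delta$ with $\tau^2=1$.

We work in the group $\mathscr A=\bG\rtimes(\Delta\times\langle\varphi\rangle)$. By the Lang--Steinberg theorem, every $\Phi\in\bG\,\tau\varphi^f$ is $\bG$-conjugate to $\tau\varphi^f$. So we may identify $S$ with the image of $\bG_{\rm sc}^\Phi$ in $\bG^\Phi$. By Steinberg's theorem \cite[\S2.5]{GLS}, $\aut(S)=C_{\mathscr A}(\Phi)/\langle\Phi\rangle$, and with $D=\bG^\Phi/S$ there is an exact sequence
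\[1\to D\to\out(S)\to\left(C_\Delta(\tau)\times\langle\varphi\rangle\right)/\langle\tau\varphi^f\rangle\to1.\]
Suppose that $\Phi$ preserves $\bT$. An embedding $\bar\FF_r^*\subset\QQ/\ZZ$ gives $\bT\subset(Y\otimes\QQ)/Y$. Applying $\Phi-1$ identifies $\bT^\Phi\to D$ with the projection
\begin{equation}\label{eq:torus}
Y/(\Phi-1)Y\longrightarrow\Omega/(\Phi-1)\Omega,
\end{equation}
see \cite[1.23 and \S5]{DL}.

For $w$ in the Weyl group, $\dot w\in\bG_{\rm sc}(\FF_r)$ denotes a lift which is a product of the standard lifts $n_\alpha$ of simple reflections. If $w=s_1\cdots s_m$ is a Coxeter element, then
\begin{equation}\label{eq:coxeter}
w-1:Y\to Q^\vee\quad\text{is an isomorphism}.
\end{equation}
Indeed, $1-w$ maps the fundamental coweight $\omega_i$ to $s_1\cdots s_{i-1}\alpha_i^\vee$, so its matrix is unitriangular.

\subsubsection{Reduction to a choice of torus}

We will choose the following.
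\begin{itemize}
\item If $\tau=1$: an element $w$, and a subgroup $\Delta'\subset\aut(\bG)$ which maps isomorphically to $\Delta$, preserves $\bT$, and commutes with $\varphi$ and $\dot w$. We put $\Phi=\dot w\varphi^f$ and $e=f$.
\item If $\tau\ne1$: an element $w$, and an involution $\tau'\in\aut(\bG)$ lifting $\tau$ which preserves $\bT$ and commutes with $\varphi$. We put $\Phi=\dot w\tau'\varphi^f$, $\Delta'=1$ and $e=2f$.
\item In both cases: a subgroup $D'\subseteq\bT^\Phi$, stable under $\varphi$ and $\Delta'$, which maps isomorphically to $D$.
\end{itemize}
These choices prove the proposition. In fact, the group $\tilde O=D'\rtimes(\Delta'\times\langle\varphi\rangle)$ centralizes $\Phi$. So it maps to $\aut(S)$, and it surjects on $\out(S)$. The element $\varphi^e$ acts on $S$ as conjugation by the inverse of $\dot w$ if $\tau=1$, and by the inverse of $\dot w\tau'(\dot w)$ otherwise. In each case this element lies in $\bG_{\rm sc}^\Phi$, so $\varphi^e$ is trivial in $\out(S)$. It therefore acts trivially on $D'$, and is central in $\tilde O$. Comparing orders gives $\tilde O/\langle\varphi^e\rangle=\out(S)$, that is $\tilde O=\out(S)\times_{\ZZ/e}\ZZ$.

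\subsubsection{$\Omega$ cyclic}

The Chevalley involution $\theta$ commutes with $\varphi$, inverts $\bT$ and fixes each $n_\alpha$. If $\Delta\ne1$, then $\theta$ maps to a generator of $\Delta\simeq C_2$, and we take $\Delta'=\langle\theta\rangle$ or $\tau'=\theta$ as appropriate. Every finite subgroup of $\bT$ is stable under $\varphi$ and $\theta$. So we only need to find $w$ such that \eqref{eq:torus} has a section.

Here $\Phi$ acts on $Y$ as $qw$ with $q=\pm r^f$, and $D$ is cyclic of order $d=\gcd(|\Omega|,q-1)$. Let $\ell$ be a prime divisor of $d$, and $\ell^a$ its exact power in $d$. We need $y'\in Y$ which generates $\Omega/\ell\Omega$ and satisfies $\ell^ay'\in(qw-1)Y$. It is enough to find $y\in Y$ generating $\Omega/\ell\Omega$ such that
\begin{enumerate}[(i)]
\item $wy=y$, if $\ell^{a+1}\nmid q-1$;
\item $\ell^ay=(w-1)\lambda$ for some $\lambda\in Y$, if $\ell^{a+1}\mid q-1$.
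\end{enumerate}
Indeed, we can then take $y'=\frac{q-1}{\ell^a}y$ in case (i), and $y'=y+\frac{q-1}{\ell^a}w\lambda$ in case (ii). Notice that in case (ii), $\ell^a$ is the exact power of $\ell$ in $|\Omega|$.

If $|\Omega|$ is a prime power, take $w=1$ in case (i). In case (ii), take a Coxeter element and use \eqref{eq:coxeter}.

Otherwise $\bG=\PGL_m$, $Y=\ZZ^m/\ZZ(1,\dots,1)$, and the sum of coordinates identifies $\Omega$ with $\ZZ/m$. Write $m=m_1m_2$, where $m_2$ is the product of the powers $\ell^a$ in case (ii). Let $w$ be a product of $m_1$ disjoint cycles of length $m_2$. In case (i), let $y$ be the sum of the basis vectors in one cycle; its image $m_2$ is prime to $\ell$. In case (ii), let $y_0$ be a sum of one basis vector from each cycle; its image $m_1$ is prime to $\ell$. The vector $m_2y_0-(1,\dots,1)$ has sum $0$ on each cycle, so $m_2y_0\in(w-1)Y$. Take $y=(m_2/\ell^a)y_0$.

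\subsubsection{$\Omega$ not cyclic}

Now $\bG$ has type $D_m$ with $m$ even, $\Omega\simeq C_2^2$, and $q=r^f$ is odd. Take $\Delta'=\Delta$ if $\tau=1$, and $\tau'=\tau$ otherwise. We choose $D'$ inside $\bT[2]=Y/2Y$, where $\varphi$ acts trivially. The class of $\lambda\in Y$ is fixed by $\Phi$ if and only if $(qw\tau-1)\lambda\in2Y$. Its image in $D$ is then the class of $(qw\tau-1)\lambda/2$.

If $\tau=1$ and $q\equiv1\pmod4$, let $\dot w$ be the product of all the $n_\alpha$, with each $\Delta$-orbit consecutive. The $n_\alpha$ in one orbit commute, so $\Delta$ fixes $\dot w$. Let $D'=(Y/2Y)^w$. The map $D'\to D=\Omega$ is $\lambda\mapsto(w-1)\lambda/2$. It is bijective by \eqref{eq:coxeter}, since $2Y\subseteq Q^\vee$.

If $\tau=1$ and $q\equiv3\pmod4$, let $\dot w=1$. The map $Y/2Y\to\Omega$ is the natural one. In Bourbaki's numbering, take $D'=\langle\omega_{m-1},\omega_m\rangle$ if $m>4$, and $D'=\langle\omega_1+\omega_3,\omega_1+\omega_4\rangle$ if $m=4$.

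If $\tau\ne1$, write $Y=\ZZ^m+\ZZ(\frac12,\dots,\frac12)$, so that $D=Y/\ZZ^m$. Choose $w$ such that $w\tau$ is a signed permutation lying over $(1\,2)(3\,4)\cdots(m-1\ m)$, and let $\lambda=(1,0,1,0,\dots,1,0)$. All the coordinates of $(qw\tau-1)\lambda$ are odd, so we can take $D'=\langle\lambda\rangle$. This completes the proof of Proposition~\ref{prop:split}. \qed

\subsection{Proof of Theorem~\ref{thm:main3}}

\begin{lemma}\label{lem:layer}
Assume that $k$ contains all roots of unity. Let $1\to G\to E\to\gal_k\to1$ be an extension of profinite groups, where $G$ is a finite, non-abelian, minimal normal subgroup of $E$. Then the extension splits.
\end{lemma}

\begin{proof}
Write $G=S_1\times\dots\times S_m$, with simple factors permuted transitively by $E$. The normalizer of $S=S_1$ is the inverse image of an open subgroup $\gal_{k'}$, and we get $\rho:\gal_{k'}\to\out(S)$. The lifting in Proposition~\ref{prop:split} has finite image, so it extends to $\out(S)\times_{\ZZ/e}\hat\ZZ$. By Lemma~\ref{lem:kummer}, $\nu\circ\rho$ lifts to $\hat\ZZ$. Hence $\rho$ lifts to $\tilde\rho:\gal_{k'}\to\aut(S)$.

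Choose $t_i\in E$ with $t_iSt_i^{-1}=S_i$. For $x\in E$, define $x(i)$ by $xS_ix^{-1}=S_{x(i)}$, and put $x_i=t_{x(i)}^{-1}xt_i$. This element normalizes $S$. Let $E'$ be the set of $x$ such that, for all $i$, $x_i$ acts on $S$ as its image under $\tilde\rho$. Since $(xy)_i=x_{y(i)}y_i$, this is a closed subgroup. Multiplying $x$ by an element of $G$ changes the actions of the $x_i$ by $m$ arbitrary inner automorphisms, and does not change their images in $\gal_{k'}$. So $E'$ meets each coset of $G$ exactly once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
In both cases we have to split an extension $E$ of $\gal_k$ by $G$. We argue by induction on $|G|$. Let $G_1$ be maximal among the proper subgroups of $G$ which are normal in $E$. It is enough to split $E/G_1\to\gal_k$. Indeed, the inverse image of a section is an extension of $\gal_k$ by $G_1$, and in case (2) it is a twisted form of $G_1$ in $\GL_n$.

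If $G/G_1$ is not abelian, apply Lemma~\ref{lem:layer}. Otherwise we are in case (2), and $G/G_1$ is an abelian $p$-group with $p>n$. A $p$-Sylow subgroup $E_p\subseteq E$ maps onto a $p$-Sylow subgroup $\gal_{k'}\subseteq\gal_k$. It is a twisted form over $k'$ of the $p$-group $E_p\cap G\subset\GL_n$. Groups of order prime to $n!$ are neutral \cite{BV, BVY}, so $E_p\to\gal_{k'}$ splits. Thus the class of $E/G_1$ in $\H^2(k,G/G_1)$ vanishes on a $p$-Sylow subgroup, and is therefore $0$.
\end{proof}

\subsection{The role of roots of unity}

\begin{proposition}\label{prop:sharp}
For every number field $k_0$, there is a non-neutral gerbe over an extension of $k_0$ whose geometric automorphism group is a non-abelian finite simple group.
\end{proposition}

\begin{proof}
Choose an odd prime $\ell$ with $\zeta_{\ell^2}\notin k_1=k_0(\zeta_\ell)$, and a prime $r\equiv1\pmod\ell$. Put $q=r^\ell$ and $S=\PSL_\ell(q)$. The group $\mathrm{P\Gamma L}_\ell(q)/S\simeq C_\ell^2$ is generated by a diagonal automorphism $\delta$ and the Frobenius $\varphi$. Let $k=k_1((s))((t))$, so that $\gal_k=\hat\ZZ(1)^2\rtimes\gal_{k_1}$. The Kummer characters of $s$ and $t$ give $\gal_k\to C_\ell^2$. Pulling back $\mathrm{P\Gamma L}_\ell(q)$, we get an extension of $\gal_k$ by $S$.

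Suppose that it splits. We obtain commuting elements $x,y\in\mathrm{P\Gamma L}_\ell(q)$ over $\delta,\varphi$, and $g\in S$ with $gxg^{-1}=x^u$ and $gyg^{-1}=y^u$. Here $u$ is an integer with $u\equiv1\pmod\ell$ and $u\not\equiv1\pmod{\ell^2}$. Choose semi-linear lifts $\tilde x,\tilde y,\tilde g$. Then $\tilde y\tilde x\tilde y^{-1}=z\tilde x$ with $z^\ell=(\det\tilde x)^{r-1}$. So the linear map $\tilde y^\ell$ conjugates $\tilde x$ to $\eta\tilde x$, where
\[\eta=z^{(q-1)/(r-1)}=(\det\tilde x)^{(q-1)/\ell}\]
has order $\ell$. The eigenvalues of $\tilde x$ therefore form a coset of $\mu_\ell$, and $x^\ell=1$. Hence $\tilde g$ conjugates $\tilde x$ to a multiple of $\tilde x$ by an element of $\mu_\ell\subset\FF_r$. It follows that $[\tilde g,\tilde y]$ commutes with $\tilde x$. But this commutator is a scalar multiple of $\tilde y^{u-1}$, which conjugates $\tilde x$ to $\eta^{(u-1)/\ell}\tilde x\ne\tilde x$.
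\end{proof}

\end{document}
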